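\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[numbers]{natbib}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\ConvD}{\overset{d}{\rightarrow}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vc}{\mathbf}
\newcommand{\Ic}{\mathring{I}^{c}}

\title{A second-moment proof of the non-central limit theorem\\ for discrete Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
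We give a short proof of the non-central limit theorem of Bai and Taqqu for the long-memory Volterra process
\[
X(n)=\sum_{i_1,\ldots,i_k\ge 1}a(i_1,\ldots,i_k)\,\epsilon_{n-i_1}\cdots\epsilon_{n-i_k},
\]
in which the noise is i.i.d., the coefficient $a(\cdot)$ is asymptotically homogeneous, and indices may repeat. We sort the terms by the size of their lags. Lags of a given size form a finitely dependent sequence, so a geometric series shows that only lags comparable to the sample size matter. For these lags, one covariance computation and the classical central limit theorem give the limit, a linear combination of generalized Hermite processes. The argument needs no Appell polynomials, no decomposition into off-diagonal forms and no earlier non-central limit theorem.
\end{abstract}
\blfootnote{\textbf{Key words} Long memory; Volterra process; Non-central limit theorem; Wiener chaos; Dyadic decomposition}
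\blfootnote{\textbf{2020 AMS Classification:} 60G18, 60F05, 60F17}

\section{Introduction}

Let $\{\epsilon_i,\,i\in\Z\}$ be i.i.d.\ with mean $0$ and variance $1$. The basic model of long memory is the moving average $\sum_{i\ge1}a_i\epsilon_{n-i}$ with coefficients decaying like a power between $-1$ and $-1/2$. Its normalized partial sums approach fractional Brownian motion (\citet{davydov}). Polynomials of such a moving average can lead instead to the Hermite processes, as shown by \citet{dobrushin:major} and \citet{taqqu} in the Gaussian case, and by \citet{surgailis} and \citet{avram:taqqu} for general noise.

The $k$-th power of a moving average has coefficients $a_{i_1}\cdots a_{i_k}$. If one gives up this product structure, one obtains the \emph{$k$-th order Volterra process}
\begin{equation}\label{eq:X}
X(n)=\sum_{i_1,\ldots,i_k\ge 1}a(i_1,\ldots,i_k)\,\epsilon_{n-i_1}\cdots\epsilon_{n-i_k}.
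\end{equation}
Suppose that $a(\cdot)$ behaves at infinity like a homogeneous function $g$ of degree $\alpha$, where
\begin{equation}\label{eq:H}
H:=\alpha+k/2+1\in(1/2,1).
\end{equation}
\citet{bai:taqqu:2014} proved that if the terms with repeated indices, the \emph{diagonals}, are deleted from (\ref{eq:X}), then the partial sums divided by $N^H$ converge to a \emph{generalized Hermite process} of order $k$. Such processes go back to \citet{mori:oodaira}. The full sum (\ref{eq:X}) was treated in Theorem 6.2 of \citet{bai:taqqu:2015}. The diagonals then add to the limit generalized Hermite processes of orders $k-2,k-4,\ldots$, weighted as in the formula of \citet{hu:meyer}. Our purpose is to give a simpler proof of this last theorem.

The proof in \cite{bai:taqqu:2015}, which is the only one we know of, reduces the problem to the case without diagonals. It splits (\ref{eq:X}) over the partitions of $\{1,\ldots,k\}$ and expands the powers of the noise in Appell polynomials. Each of the resulting off-diagonal forms is shown to exist, and is classified as having short or long memory by an analysis of its autocovariance. For the long-memory forms, one proves $L^2$-convergence of discretized singular kernels and invokes a limit theorem for discrete chaos from \cite{bai:taqqu:2014}. The later study of products in \citet{bai:taqqu:2017} also rests on off-diagonal decompositions.

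We keep the diagonals inside the sum, and use two observations.
\begin{enumerate}
\item The terms of (\ref{eq:X}) whose largest lag is about $M$ form an $M$-dependent sequence with standard deviation $O(M^{H-1})$. Summing over dyadic values of $M$ gives the existence of $X(n)$ and tightness. It also shows that lags much smaller or much larger than $N$ can be discarded, which leaves a polynomial form with bounded coefficients in $O(N)$ variables.
\item The covariance of any two such forms converges to the covariance of their proposed limits, by a count of pairings. This already implies convergence in distribution. Indeed, products of increments of the random walk are forms of the same kind, they converge by the central limit theorem, and their limits span a dense subspace of each Wiener chaos.
\end{enumerate}
Apart from textbook facts on weak convergence, we use only the two properties that define the multiple Wiener-It\^o integral.

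The ingredients have precedents. Counting pairings is the classical moment proof of the central limit theorem. Approximation by products of increments is the device of \citet{surgailis} for off-diagonal forms, also behind Proposition 4.1 of \cite{bai:taqqu:2014}. The closest relative of the second observation is Theorem 1 of \citet{bender:parczewski}, where the walk is coupled to a Brownian motion, and $L^2$-convergence is deduced from convergence of norms and of inner products with Wick exponentials. Stratonovich limits for multiple integrals of approximations to Brownian motion were studied by \citet{bardina:jolis}. As for the first observation, writing a long-range field as a sum of finite-range fields is standard in renormalization (\citet{brydges}), and cutting off lags is familiar for linear processes (see \citet{gu:zhang} for a recent instance).

One hypothesis needs a comment. The kernel $g$ is assumed in \cite{bai:taqqu:2015} to be continuous almost everywhere, and the proof there applies this assumption on the diagonal subspaces over which $g$ is integrated in the limit. We state it in that form. The distinction arises only for $k\ge3$, and then the statement would be false if ``almost everywhere'' referred to $k$-dimensional Lebesgue measure alone.

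Section \ref{Sec:kernels} fixes the notation and the assumptions. The two observations are proved in Sections \ref{Sec:L2} and \ref{Sec:forms}, and are combined in Section \ref{Sec:NCLT}, where the result appears as Theorem \ref{Thm:NCLT}. Section \ref{Sec:diag} contains the example that justifies the preceding comment.

\section{Kernels, traces and multiple integrals}\label{Sec:kernels}

Let $\R_+=(0,\infty)$ and $\Z_+=\{1,2,\ldots\}$. Vectors are in bold, $\vc1=(1,\ldots,1)$, the integer part $[\vc x]$ is taken componentwise, and $\|\vc x\|=\max_j|x_j|$. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$. For $\vc i\in\Z^p$ we put $\epsilon_{\vc i}=\epsilon_{i_1}\cdots\epsilon_{i_p}$. The constant $C$ may change from line to line.

For $0\le r<p/2$, consider the subspace
\[
D_{p,r}=\{(\vc y,\vc y,\vc x):\ \vc y\in\R^r,\ \vc x\in\R^{p-2r}\}
\]
of $\R^p$, so that $D_{p,0}=\R^p$. ``Almost everywhere on $D_{p,r}$'' refers to the measure $d\vc y\,d\vc x$.

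\begin{Def}\label{Def:GHK}
A symmetric function $g$ on $\R_+^k$ is a \emph{generalized Hermite kernel of Class (B)}, or GHK(B), if for some $\alpha\in(-\frac{k+1}2,-\frac k2)$,
\begin{enumerate}
\item $g(\lambda\vc x)=\lambda^\alpha g(\vc x)$ and $|g(\vc x)|\le C\|\vc x\|^\alpha$ for all $\lambda>0$ and $\vc x\in\R_+^k$;
\item\label{cond:cont} for $0\le r<k/2$, the restriction of $g$ to $D_{k,r}\cap\R_+^k$ is a.e.\ continuous.
\end{enumerate}
We set $g=0$ outside $\R_+^k$.
\end{Def}

Throughout, $X(n)$ is the process (\ref{eq:X}) under the assumptions of \cite{bai:taqqu:2015}, namely
\begin{equation}\label{eq:assump}
\E\epsilon_0=0,\qquad \E\epsilon_0^2=1,\qquad \E\epsilon_0^{2k}<\infty,\qquad a(\vc i)=g(\vc i)L(\vc i).
\end{equation}
Here $g$ is a symmetric GHK(B), and $L$ is a bounded function on $\Z_+^k$ with
\begin{equation}\label{eq:L}
\lim_{N\to\infty}L([N\vc x]+\vc e_N)=1\quad\text{for all $\vc x\in\R_+^k$ and all bounded sequences $\vc e_N\in\Z_+^k$.}
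\end{equation}
Symmetrizing $L$ affects neither (\ref{eq:X}) nor (\ref{eq:L}), so we take $L$ symmetric. We set $L=1$ outside $\Z_+^k$.

Let $I_m$, $m\ge1$, be the $m$-tuple Wiener-It\^o integral with respect to a Brownian random measure $B$ on $\R$. It is a linear map, constructed so as to have the following properties (\citet{ito}, or Section 1.1.2 of \citet{nualart}).
\begin{enumerate}
\item[(I1)] Integrals of different orders are orthogonal, and $\E I_m(f)I_m(h)=m!\,\langle f,h\rangle$ for symmetric $f,h\in L^2(\R^m)$.
\item[(I2)] If $A_1,\ldots,A_m$ are disjoint bounded intervals and $h$ is the symmetrization of $1_{A_1\times\cdots\times A_m}$, then $I_m(h)=B(A_1)\cdots B(A_m)$. These functions $h$ span a dense subspace of the symmetric functions in $L^2(\R^m)$.
\end{enumerate}

\begin{Def}\label{Def:Strat}
Let $f$ be a symmetric function, defined a.e.\ on each $D_{p,r}$, whose \emph{traces}
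\[
\tau^rf(\vc x)=\int_{\R^r}f(\vc y,\vc y,\vc x)\,d\vc y,\qquad 0\le r<p/2,
\]
are square integrable (with $\tau^0f=f$). Its \emph{centered Wiener-Stratonovich integral} is
\begin{equation}\label{eq:Strat}
\Ic_p(f)=\sum_{0\le r<p/2}d_{p,r}\,I_{p-2r}(\tau^rf),\qquad d_{p,r}=\frac{p!}{2^r\,r!\,(p-2r)!}.
\end{equation}
\end{Def}

The name is taken from \cite{bai:taqqu:2015}. For us (\ref{eq:Strat}) is only an abbreviation. Note that $d_{p,r}$ is the number of ways to select $r$ disjoint unordered pairs among $p$ positions.

\section{$L^2(\Omega)$-estimates for the Volterra process}\label{Sec:L2}

Call a tuple of integers \emph{matched} if no value occurs in it exactly once, and \emph{paired} if each of its values occurs exactly twice.

\begin{Lem}\label{Lem:count}
Let $1\le\nu\le2k$, and let $F$ be a set of at most $M$ integers.
\begin{enumerate}[(i)]
\item For $\vc i\in F^\nu$ one has $\E|\epsilon_{\vc i}|\le C$, and $\E\epsilon_{\vc i}=0$ unless $\vc i$ is matched.
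\item $F^\nu$ contains at most $CM^{\nu/2}$ matched tuples, of which at most $CM^{(\nu-1)/2}$ are not paired.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) follows from H\"older's inequality and independence. For (ii), there are at most $CM^v$ tuples with $v$ distinct values. A matched tuple has $2v\le\nu$, and $2v\le\nu-1$ if it is not paired.
\end{proof}

We now sort the lags by size. For real $M>0$, let
\[
\Lambda_M=\{\vc i\in\Z_+^k:\ M/2<\|\vc i\|\le M\},\qquad X_M(n)=\sum_{\vc i\in\Lambda_M}a(\vc i)\,\epsilon_{n\vc1-\vc i}.
\]
The normalized partial sums are
\[
S_N(t)=\frac1{N^H}\sum_{n=1}^{[Nt]}\big(X(n)-\E X(n)\big),\qquad 0\le t\le1.
\]
For an integer $J\ge0$, define $S_N^J(t)$ in the same way, but keeping in (\ref{eq:X}) only the lags with $2^{-J}N<\|\vc i\|\le2^JN$. In particular, $S_N^0=0$.

\begin{Pro}\label{Pro:scales}
The series (\ref{eq:X}) converges unconditionally in $L^2(\Omega)$. With $\theta=\min(H-\frac12,\,1-H)>0$, one has
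\begin{equation}\label{eq:cutoff}
\|S_N(t)-S_N^J(t)\|_2\le C\,2^{-\theta J},
\end{equation}
where $C$ does not depend on $N\ge1$, $J\ge0$ or $t\in[0,1]$.
\end{Pro}
\begin{proof}
On $\Lambda_M$ we have $|a|\le CM^\alpha$. Expanding the square and applying Lemma \ref{Lem:count} with $\nu=2k$, we get for every $A\subset\Lambda_M$ that
\begin{equation}\label{eq:shell}
\Big\|\sum_{\vc i\in A}a(\vc i)\,\epsilon_{n\vc1-\vc i}\Big\|_2^2\le CM^{2\alpha+k}=CM^{2H-2}.
\end{equation}
Hence any finite sum of terms of (\ref{eq:X}) with $\|\vc i\|>M$ has norm at most $C\sum_{j\ge1}(2^jM)^{H-1}\le CM^{H-1}$. This tends to $0$ as $M\to\infty$, which proves the first claim.

If $M<1$, then $X_M=0$. If $M\ge1$, then $X_M(n)$ and $X_M(n')$ are independent for $|n-n'|\ge M$, so at most $3N\min(M,N)$ of their covariances with $1\le n,n'\le N$ are nonzero. Each of these is bounded by (\ref{eq:shell}). Taking $M=2^jN$ with $j\in\Z$, we obtain
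\[
\Var\Big[\frac1{N^H}\sum_{n=1}^{[Nt]}X_{M}(n)\Big]\le C\,\frac{N\min(M,N)\,M^{2H-2}}{N^{2H}}
=C\min\big(2^{(2H-1)j},\,2^{(2H-2)j}\big)\le C\,2^{-2\theta|j|}.
\]
Now $X(n)=\sum_{j\in\Z}X_{2^jN}(n)$, and $S_N^J$ keeps the terms with $-J<j\le J$. The left side of (\ref{eq:cutoff}) is therefore at most $C\sum_{|j|\ge J}2^{-\theta|j|}$.
\end{proof}

\section{Convergence of polynomial forms with bounded coefficients}\label{Sec:forms}

The next definition describes the forms that remain after the cut-off.

\begin{Def}\label{Def:profile}
Let $1\le p\le k$. A sequence of symmetric functions $b_N$ on $\Z^p$ has the symmetric function $f$ as its \emph{profile} if
\begin{enumerate}
\item there is a constant $K$ such that $|b_N(\vc i)|\le K1_{\{\|\vc i\|\le KN\}}$ for all $N$ and $\vc i$;
\item $b_N([N\vc x])\to f(\vc x)$ for a.e.\ $\vc x\in D_{p,r}$, for each $0\le r<p/2$.
\end{enumerate}
The corresponding centered polynomial form, with all its diagonals, is
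\[
Q_N(b_N)=N^{-p/2}\sum_{\vc i\in\Z^p}b_N(\vc i)\,(\epsilon_{\vc i}-\E\epsilon_{\vc i}).
\]
\end{Def}

Up to null sets, the traces of a profile are bounded and have bounded support, so $\Ic_p(f)$ is defined.

\begin{Lem}\label{Lem:cov}
If $b_N$ on $\Z^p$ has profile $f$, and $c_N$ on $\Z^q$ has profile $h$, then
\[
\lim_{N\to\infty}\E\big[Q_N(b_N)\,Q_N(c_N)\big]=\E\big[\Ic_p(f)\,\Ic_q(h)\big].
\]
\end{Lem}
\begin{proof}
The expectation on the left equals
\begin{equation}\label{eq:cov}
N^{-(p+q)/2}\sum_{\vc i\in\Z^p,\ \vc j\in\Z^q}b_N(\vc i)\,c_N(\vc j)\,\Cov(\epsilon_{\vc i},\epsilon_{\vc j}).
\end{equation}
By Lemma \ref{Lem:count}(i), the covariances are bounded, and vanish unless $(\vc i,\vc j)$ is matched. By Lemma \ref{Lem:count}(ii), restricting the sum to paired $(\vc i,\vc j)$ changes (\ref{eq:cov}) by $O(N^{-1/2})$.

Suppose that a paired tuple has $r$ pairs within $\vc i$, $r'$ pairs within $\vc j$, and $m$ pairs joining $\vc i$ to $\vc j$, so that
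\begin{equation}\label{eq:rm}
p=2r+m,\qquad q=2r'+m.
\end{equation}
If $m=0$, the covariance is $0$ by independence. If $m\ge1$, it is $1$, since $\E\epsilon_{\vc i}\epsilon_{\vc j}=1$ and $\E\epsilon_{\vc i}=0$. For given $m\ge1$, the positions can be paired in $d_{p,r}\,d_{q,r'}\,m!$ ways. By symmetry, each way contributes
\[
N^{-(r+r'+m)}\sum b_N(\vc u,\vc u,\vc w)\,c_N(\vc v,\vc v,\vc w),
\]
where the sum is over the $(\vc u,\vc v,\vc w)\in\Z^r\times\Z^{r'}\times\Z^m$ with distinct coordinates. Allowing equal coordinates adds $O(N^{-1})$, and turns this expression into
\[
\int_{\R^{r+r'+m}}b_N\big([N(\vc y,\vc y,\vc x)]\big)\,c_N\big([N(\vc z,\vc z,\vc x)]\big)\,d\vc y\,d\vc z\,d\vc x,
\]
which tends to $\langle\tau^rf,\tau^{r'}h\rangle$ by bounded convergence. So (\ref{eq:cov}) tends to
\[
\sum d_{p,r}\,d_{q,r'}\,m!\,\langle\tau^rf,\tau^{r'}h\rangle,
\]
summed over the solutions of (\ref{eq:rm}) with $m\ge1$. By (I1), this is $\E[\Ic_p(f)\Ic_q(h)]$.
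\end{proof}

\begin{Pro}\label{Pro:law}
If $b_N$ on $\Z^p$ has profile $f$, then $Q_N(b_N)\ConvD\Ic_p(f)$.
\end{Pro}
\begin{proof}
Write $U_N=Q_N(b_N)$ and $U=\Ic_p(f)$, and fix $\eta>0$. By (I1) and (I2), there is a finite linear combination $V$ of products $B(A_1)\cdots B(A_m)$, each over disjoint bounded intervals and with $1\le m\le p$, such that $\|U-V\|_2<\eta$. Let $V_N$ be obtained from $V$ by replacing every $B(A)$ with
\[
B_N(A)=N^{-1/2}\sum_{i:\ i/N\in A}\epsilon_i.
\]
The central limit theorem and the continuous mapping theorem give $V_N\ConvD V$.

Consider one of the products, let $h$ be as in (I2), and put $c_N(\vc i)=h(\vc i/N)$. The function $h$ is a.e.\ continuous on $\R^m$ and vanishes whenever two of its arguments are equal. Hence $c_N$ has profile $h$, and
\[
Q_N(c_N)=B_N(A_1)\cdots B_N(A_m),\qquad \Ic_m(h)=I_m(h)=B(A_1)\cdots B(A_m).
\]
Lemma \ref{Lem:cov} thus applies to every term in the expansion of $\E(U_N-V_N)^2$, and yields
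\[
\lim_{N\to\infty}\|U_N-V_N\|_2=\|U-V\|_2<\eta.
\]
It follows that $\limsup_N|\E\phi(U_N)-\E\phi(U)|\le2\eta$ for every bounded $1$-Lipschitz function $\phi$. Let $\eta\to0$.
\end{proof}

\section{The non-central limit theorem}\label{Sec:NCLT}

We can now prove Theorem 6.2 of \citet{bai:taqqu:2015}.

\begin{Thm}\label{Thm:NCLT}
Let $X(n)$ be the Volterra process (\ref{eq:X}) of order $k\ge1$. Assume (\ref{eq:assump}) and (\ref{eq:L}), with $g$ a symmetric GHK(B) of exponent $\alpha$, and let $H=\alpha+k/2+1$. Then, weakly in $D[0,1]$,
\begin{equation}\label{eq:NCLT}
\frac1{N^H}\sum_{n=1}^{[Nt]}\big(X(n)-\E X(n)\big)\ \Rightarrow\ Z(t)=\sum_{0\le r<k/2}d_{k,r}\,Z_{k-2r}(t),
\end{equation}
where $Z_{k-2r}(t)=I_{k-2r}(h_{r,t})$ is the generalized Hermite process given by
\begin{equation}\label{eq:hrt}
h_{r,t}(\vc x)=\int_0^tg_r(s\vc1-\vc x)1_{\{s\vc1>\vc x\}}\,ds,\qquad
g_r(\vc x)=\int_{\R_+^r}g(y_1,y_1,\ldots,y_r,y_r,\vc x)\,d\vc y.
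\end{equation}
\end{Thm}

That $h_{r,t}$ is a well-defined element of $L^2(\R^{k-2r})$ will come out of the proof.

\begin{proof}
\emph{Step 1: the limit of $S_N^J$.} Fix $J$ and $t$, and let $g^J(\vc x)=g(\vc x)1_{\{2^{-J}<\|\vc x\|\le2^J\}}$. This function is bounded. Its restriction to each $D_{k,r}$ is a.e.\ continuous, because the hyperplanes $\{x_j=\text{const}\}$ meet $D_{k,r}$ in null sets. By homogeneity, $N^{-H}g(\vc i)=N^{-k/2-1}g(\vc i/N)$, and so $S_N^J(t)=Q_N(b_N)$ with
\[
b_N(\vc j)=\frac1N\sum_{n=1}^{[Nt]}g^J\Big(\frac{n\vc1-\vc j}N\Big)L(n\vc1-\vc j).
\]
The $b_N$ are symmetric and uniformly bounded, and vanish for $\|\vc j\|>(2^J+1)N$. Moreover,
\[
b_N([N\vc x])=\int_0^{[Nt]/N}g^J(\vc i_N/N)\,L(\vc i_N)\,ds,\qquad \vc i_N=([Ns]+1)\vc1-[N\vc x].
\]
Let $\vc x\in D_{k,r}$ and $\vc z=s\vc1-\vc x$. Then $\vc i_N-[N\vc z]\in\{1,2\}^k$, and $\vc i_N/N$ tends to $\vc z$ within $D_{k,r}$. By Fubini's theorem, for a.e.\ $\vc x\in D_{k,r}$ we therefore have $g^J(\vc i_N/N)\to g^J(\vc z)$ for a.e.\ $s$. The bounded factor $L(\vc i_N)$ does not change this limit: if $g^J(\vc z)\ne0$, then $\vc z\in\R_+^k$ and (\ref{eq:L}) applies. By bounded convergence, $b_N$ has the profile
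\[
f_t^J(\vc x)=\int_0^tg^J(s\vc1-\vc x)\,ds.
\]
Profiles respect linear combinations. So Proposition \ref{Pro:law} and the Cram\'er-Wold device show that the finite-dimensional distributions of $S_N^J$ converge to those of $Z^J(t):=\Ic_k(f_t^J)$.

\medskip
\emph{Step 2: removing the cut-off.} By Fubini's theorem and the substitution $\vc y\mapsto s\vc1-\vc y$,
\begin{equation}\label{eq:traceJ}
\tau^rf_t^J(\vc x)=\int_0^t\int_{\R^r}g^J(\vc y,\vc y,s\vc1-\vc x)\,d\vc y\,ds.
\end{equation}
To find a dominating function, take for a moment $L=1$ and the particular GHK(B) $g^*(\vc x)=\|\vc x\|^\alpha1_{\R_+^k}(\vc x)$. By Lemma \ref{Lem:cov}, $\|Z^J(1)\|_2=\lim_N\|S_N^J(1)\|_2$. This is bounded in $J$, by (\ref{eq:cutoff}) applied with $J$ and with $0$. In view of (I1), the nonnegative functions (\ref{eq:traceJ}) with $t=1$ are then bounded in $L^2(\R^{k-2r})$. By monotone convergence,
\[
\vc x\mapsto\int_0^1\int_{\R^r}g^*(\vc y,\vc y,s\vc1-\vc x)\,d\vc y\,ds\quad\text{belongs to }L^2(\R^{k-2r}).
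\]
For a general $g$ we have $|g^J|\le|g|\le Cg^*$ and $g^J\to g$ pointwise. Dominated convergence, first in $(\vc y,s)$ and then in $\vc x$, shows that $h_{r,t}$ is defined a.e.\ and that $\tau^rf_t^J\to h_{r,t}$ in $L^2(\R^{k-2r})$. Thus $\|Z^J(t)-Z(t)\|_2\to0$ as $J\to\infty$. Since (\ref{eq:cutoff}) is uniform in $N$, Step 1 now implies that the finite-dimensional distributions of $S_N$ converge to those of $Z$.

\medskip
\emph{Step 3: tightness.} The case $J=0$ of (\ref{eq:cutoff}) says that $\Var[\sum_{n=1}^NX(n)]\le CN^{2H}$ for all $N$. Let $\bar S_N$ be the linear interpolation of $S_N$ between the grid points $n/N$. By stationarity,
\[
\|\bar S_N(t)-\bar S_N(s)\|_2\le C|t-s|^H
\]
when $s$ and $t$ are grid points. The bound extends to $s,t$ in one grid cell by linearity, since $H<1$, and then to all $s,t$ by the triangle inequality. As $\bar S_N(0)=0$ and $2H>1$, Kolmogorov's criterion (Theorem 12.3 of \citet{billingsley}) shows that $\{\bar S_N\}$ is tight in $C[0,1]$. Because $S_N(t)=\bar S_N([Nt]/N)$, this tightness also gives $\sup_t|S_N(t)-\bar S_N(t)|\to0$ in probability. Together with Step 2, it follows that $Z$ has a continuous version and that (\ref{eq:NCLT}) holds.
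\end{proof}

\begin{Rem}
Each half of (\ref{eq:H}) has its own role in Proposition \ref{Pro:scales}. The inequality $H>1/2$ removes the short lags, and $H<1$ removes the long ones. For the lags that remain, an index occurring three or more times costs a factor $N^{-1/2}$ in (\ref{eq:cov}). This is why no moment of the noise beyond the second appears in the limit.
\end{Rem}

\begin{Eg}
Let $k=3$ and $a(\vc i)=(i_1+i_2+i_3)^\alpha$ with $-2<\alpha<-3/2$. The six positions in (\ref{eq:cov}) can be paired in $15$ ways. Six of them have $m=3$ and account for the variance of $Z_3$. The other nine have $m=1$ and account for the variance of $3Z_1$. The limit is $Z_3(t)+3Z_1(t)$, where $Z_1$ is the fractional Brownian motion of index $H=\alpha+5/2$ built from
\[
g_1(x)=\int_0^\infty(2y+x)^\alpha\,dy=\frac{x^{\alpha+1}}{2|\alpha+1|}.
\]
\end{Eg}

\section{The role of continuity on the diagonals}\label{Sec:diag}

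For $k\le2$, Condition \ref{cond:cont} of Definition \ref{Def:GHK} is just a.e.\ continuity on $\R_+^k$. For $k\ge3$, it is the property used in the proof of Theorem 6.2 of \cite{bai:taqqu:2015} to pass to the limit in $g$ after $r$ pairs of its arguments have been identified. It concerns only the restrictions of $g$, so it allows $g$ to jump at the diagonals, and for instance to vanish on them. The cases $r\ge1$ cannot be left out.

\begin{Eg}
Let $k\ge3$, $L=1$ and $g^*(\vc x)=\|\vc x\|^\alpha$ on $\R_+^k$. Set $g(\vc x)=0$ if $\vc x$ has two equal coordinates and is not a real multiple of an integer vector, and $g(\vc x)=g^*(\vc x)$ otherwise. Then $g$ is symmetric, homogeneous, bounded by $g^*$, and continuous outside a null set of $\R_+^k$. It agrees with $g^*$ on $\Z_+^k$, so the two kernels define the same process $X(n)$, whose limit is given by Theorem \ref{Thm:NCLT} applied to $g^*$.

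However, for $1\le r<k/2$ and fixed $\vc x$, we have $g(\vc y,\vc y,\vc x)\ne0$ for only countably many $\vc y$. Hence $g_r=0$, whereas $g_r^*>0$. Formula (\ref{eq:NCLT}) applied to $g$ would keep only the term $Z_k$, whose variance is strictly smaller than that of the true limit.
\end{Eg}

\end{document}
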